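\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathop{}\!{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Oe}{\Omega^{\mathrm e}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short proofs on negative NP eigenvalues]
{Short proofs of geometric criteria for negative eigenvalues
of the Neumann--Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

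\begin{document}

\begin{abstract}
  Goffeng, Helsing, and Sundqvist showed that the Neumann--Poincar\'e operator
  of a bounded convex domain in $\R^3$ has an infinite-dimensional negative
  spectral subspace if the boundary has a flat face. We prove this by reflecting
  the domain in the face. For potentials whose trace is supported there, the
  reflection exhibits the quadratic form of the operator as minus a square.
  We also reprove their two other main theorems. The projected-chord bound
  takes one substitution in the same energy identity, and the balanced-Hessian
  criterion reduces to the divergence theorem for two point charges.
\end{abstract}

\maketitle

\section{Introduction}

The Neumann--Poincar\'e (NP) operator arises when boundary value problems for
harmonic functions are solved by layer potentials. Its quadratic form records
how the energy of a single-layer potential is divided between the two sides of
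a surface~\cite{KPS07}; see~\cite{AKMP21} for a survey. This paper concerns the
question: \emph{Which features of a surface in $\R^3$ force its NP operator to
have negative spectrum, and which rule it out?}

On a sphere all eigenvalues are positive, while Ahner~\cite{Ahner} found a
negative one on an oblate spheroid. For $C^\infty$ surfaces, Miyanishi and
Rozenblum~\cite{MR3D} showed that the negative eigenvalues are finite in number
when both principal curvatures are everywhere positive, and infinite in number
when one of them is somewhere negative. Here a sphere counts as positively
curved. On a flat face both curvatures vanish, so these results do not decide
the case of a convex domain with such a face.

That case was settled by Goffeng, Helsing, and Sundqvist~\cite{GHS}, who also
gave a lower bound for the number of negative eigenvalues and a condition that
excludes them. They cite an earlier manuscript of Ando, Ji, Kang, Kawagoe,
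Miyanishi, and Rozenblum on surfaces with two flat faces. Our first aim is a
simpler proof of the flat-face theorem. Since~\cite{GHS} has three main
theorems, we prove all three, with unchanged hypotheses and conclusions. No
result of~\cite{GHS} is used.

\subsection{Setup of the problem}
\label{sec:setup}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain with outward unit
normal $n$ and exterior $\Oe=\R^3\setminus\overline\Omega$. All kernels are
real, so we work with real functions. With the conventions of~\cite{GHS}, the
single-layer potential and the NP operator are
\[
 \mathcal S\varphi(x)
 =-\frac1{4\pi}\int_{\partial\Omega}\frac{\varphi(y)}{\abs{x-y}}\dd S_y,
 \qquad
 K^*\varphi(x)
 =\frac1{2\pi}\operatorname{p.v.}\!\int_{\partial\Omega}
 \frac{n_x\cdot(x-y)}{\abs{x-y}^3}\varphi(y)\dd S_y,
\]
and $S\varphi$ is the trace of $\mathcal S\varphi$ on $\partial\Omega$. From
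potential theory we need only the following classical facts;
see~\cite[Chapters~6--8]{McLean} and~\cite{AKMP21,KPS07}.

\begin{enumerate}
\item[(a)] The map $S\colon H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$
is an isomorphism, and $(\varphi,\psi)_*\coloneqq-\ip{\varphi,S\psi}$ is an
equivalent inner product on $\mathfrak H\coloneqq H^{-1/2}(\partial\Omega)$.
The operator $K^*$ extends from the dense subspace $L^2(\partial\Omega)$ to a
bounded self-adjoint operator for this inner product. It is compact if
$\partial\Omega$ is $C^{1,\alpha}$ with $\alpha>0$.

\item[(b)] For $\varphi\in\mathfrak H$, the function $u=\mathcal S\varphi$ lies
in $H^1_{\mathrm{loc}}(\R^3)$ and is harmonic off $\partial\Omega$, with
$u=O(\abs x^{-1})$ and $\nabla u=O(\abs x^{-2})$ at infinity. Its normal
derivative $\partial_nu$ is $\frac12(K^*-I)\varphi$ from inside and
$\frac12(K^*+I)\varphi$ from outside.
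\end{enumerate}

Let $N_-(K^*)$ be the rank of the spectral projection
$\mathbf 1_{(-\infty,0)}(K^*)$ in $\mathfrak H$. The form
$(K^*\varphi,\varphi)_*$ is nonnegative on the kernel of this projection, so
for any subspace $V\subset\mathfrak H$,
\begin{equation}\label{eq:index}
 (K^*\varphi,\varphi)_*<0\ \text{ for all }0\ne\varphi\in V
 \quad\Longrightarrow\quad N_-(K^*)\geq\dim V.
\end{equation}

\subsection{Main results}

The three statements below are Theorems~1.1--1.3 of~\cite{GHS}. After each one
we compare the two proofs.

\begin{theorem}\label{thm:flat}
Assume that $\Omega\subset\R^3$ is a bounded convex domain and that some plane
$\Pi$ contains a nonempty relatively open subset of $\partial\Omega$. Then
$N_-(K^*)=\infty$. When $\partial\Omega$ is $C^{1,\alpha}$, the negative
eigenvalues of $K^*$ are therefore infinite in number.
\end{theorem}

The proof in~\cite{GHS} introduces Dirichlet problems in the two half-spaces
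bounded by $\Pi$. It solves them by the Poisson kernel, appeals to the Fourier
transform for their minimizing property in weighted spaces, and then makes one
energy comparison on each side of $\partial\Omega$. In Section~\ref{sec:flat}
we keep the boundary data of~\cite{GHS}, but reflect the interior potential
itself. The half-space problems and the tools needed for them drop out, and the
two comparisons are replaced by the single identity~\eqref{eq:square}.
Transplanting a function across an interface to compare energies is an old
device. It appears in Ahlfors's work on the planar NP
operator~\cite{Ahlfors} and in the $T$-coercivity method~\cite{BCC}.

For the second statement, fix a unit vector $\omega$ and let $\Omega(\omega)$
be the orthogonal projection of $\Omega$ on $\omega^\perp$. The \emph{chord
condition} asks that
\[
 \Omega=\set{y+t\omega:y\in\Omega(\omega),\ \mathsf a(y)<t<\mathsf b(y)}
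\]
for some real functions $\mathsf a$ and $\mathsf b$. Given
$D\subset\Omega(\omega)$, put
\[
 m=\inf_D\mathsf a,\qquad M=\sup_D\mathsf b,\qquad
 h=\sup_D(\mathsf b-\mathsf a),\qquad g=M-m-\inf_D(\mathsf b-\mathsf a),
\]
and let $N_D^{\mathrm{Dir}}(\Lambda)$ count, with multiplicity, the Dirichlet
eigenvalues of $-\Delta$ on $D$ that are strictly less than $\Lambda$.

\begin{theorem}\label{thm:counting}
Assume the chord condition for a bounded Lipschitz domain $\Omega$. If $D$ is a
planar Lipschitz domain with $\overline D\subset\Omega(\omega)$, and if
$\mathsf a$ and $\mathsf b$ are Lipschitz in a neighborhood of $\overline D$,
then
\[
 N_-(K^*)\geq N_D^{\mathrm{Dir}}(\kappa^2),
 \qquad\text{where}\quad
 \kappa\coloneqq\frac4{h+\sqrt h\sqrt{h+4g}}.
\]
\end{theorem}

For this theorem we claim only a shorter arrangement of the argument
in~\cite{GHS}. The test functions are theirs. Fixing the decay rate to be
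$\kappa$ from the start removes their intermediate criterion and the
optimization over that rate.

\begin{theorem}\label{thm:hessian}
Let $F\in C^2(\R^3)$ have bounded Hessian and have $0$ as a regular value, and
let $\Omega=\set{F<0}$ be a bounded domain. If the matrix
\[
 A\coloneqq(\Delta F)I-2D^2F
\]
is positive semidefinite throughout $\R^3$, then no eigenvalue of $K^*$ is
negative.
\end{theorem}

In~\cite{GHS}, an eigenfunction is first shown to lie in $L^2$ by means of
Riesz projections. Boundary regularity of its potential then allows a Rellich
identity from~\cite{CWS} to be applied on each side of $\partial\Omega$, and
the jump relations combine the results. In Section~\ref{sec:positivity} we use
the same multiplier $\nabla F$, but apply it to two point charges in free
space. This shows directly that the symmetric part of the kernel of
$\abs{\nabla F}K^*$ is positive semidefinite. No regularity of eigenfunctions,
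boundary values of gradients, or jump relations are needed.

\subsection{Contents of the paper}

Section~\ref{sec:energy} records an energy identity. It is applied to flat faces
in Section~\ref{sec:flat} and to short chords in Section~\ref{sec:chords}.
Section~\ref{sec:positivity} is independent of these sections and proves
Theorem~\ref{thm:hessian}.

\section{The energy identity}
\label{sec:energy}

We write
\[
 \Ein(v)=\int_\Omega\abs{\nabla v}^2\dd x,
 \qquad
 \Eout(v)=\int_{\Oe}\abs{\nabla v}^2\dd x.
\]
The next lemma is Poincar\'e's classical expression for the NP
form~\cite{KPS07}, with a square completed in the exterior.

\begin{lemma}\label{lem:energy}
Let $\varphi\in\mathfrak H$ and $u=\mathcal S\varphi$. If $w\in H^1(\R^3)$ has
trace $S\varphi$ on $\partial\Omega$, then
\begin{equation}\label{eq:energy}
 (K^*\varphi,\varphi)_*=\Eout(w)-\Ein(u)-\Eout(u-w).
\end{equation}
\end{lemma}

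\begin{proof}
By (b) and Green's formula,
\[
 \Ein(u)=\tfrac12\ip{(K^*-I)\varphi,S\varphi},
 \qquad
 \Eout(u)=-\tfrac12\ip{(K^*+I)\varphi,S\varphi}
 =\int_{\Oe}\nabla u\cdot\nabla w\dd x.
\]
There is no term from infinity, because $u\nabla u=O(\abs x^{-3})$ and $w$ is an
$H^1$-limit of compactly supported functions. Subtraction gives
$(K^*\varphi,\varphi)_*=\Eout(u)-\Ein(u)$, and expanding the square gives
$\Eout(u-w)=\Eout(w)-\Eout(u)$.
\end{proof}

\section{Reflection in a flat face}
\label{sec:flat}

If $w$ is the mirror image of the interior potential, the first two terms on
the right of~\eqref{eq:energy} cancel. A flat face makes this choice possible.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Being bounded and convex, $\Omega$ is Lipschitz, has connected exterior, and
lies on one side of the plane $\Pi$ of its face. Thus $R\Omega\subset\Oe$, where
$R$ is the reflection in $\Pi$. Choose an open ball $B$ centered on the face
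such that $B\cap\Omega$ is a half-ball and $B\cap\partial\Omega=B\cap\Pi$.

Let $0\ne f\in C_c^\infty(B\cap\Pi)$, extended by zero to $\partial\Omega$. Put
$\varphi=S^{-1}f$ and $u=\mathcal S\varphi$, and define
\[
 w=\begin{cases}
 u&\text{in }\Omega,\\
 u\circ R&\text{in }R\Omega,\\
 0&\text{elsewhere}.
 \end{cases}
\]
Then $w\in H^1(\R^3)$, with trace $f$. Indeed, extend $f$ to
$\chi\in C_c^\infty(B)$ with $\chi\circ R=\chi$. Since $u-\chi\in H_0^1(\Omega)$,
its zero extension $v$ lies in $H^1(\R^3)$, and $w=\chi+v+v\circ R$ almost
everywhere.

As $R$ is an isometry, $\Eout(w)=\Ein(u)$, and~\eqref{eq:energy} becomes
\begin{equation}\label{eq:square}
 (K^*\varphi,\varphi)_*=-\int_{\Oe}\abs{\nabla(u-w)}^2\dd x.
\end{equation}
If the integral were zero, then $\nabla u$, and hence the decaying function $u$,
would vanish outside a large ball. By analyticity $u$ would vanish on the
connected set $\Oe$, although its trace is $f\ne0$. So the form is negative
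definite on the infinite-dimensional space $S^{-1}C_c^\infty(B\cap\Pi)$,
and~\eqref{eq:index} gives $N_-(K^*)=\infty$. For a $C^{1,\alpha}$ boundary
$K^*$ is compact, so its negative spectral subspace has an orthonormal basis of
eigenfunctions.
\end{proof}

\begin{remark}
The proof applies to any bounded Lipschitz domain with a flat face for which
$\Oe$ is connected and $\Omega\cap R\Omega=\emptyset$. The domain need not lie on
one side of $\Pi$.
\end{remark}

\section{Short chords and eigenvalue counting}
\label{sec:chords}

Here we insert an explicit $w$ in~\eqref{eq:energy} and discard the last term.
We write $(y,t)$ for the point $y+t\omega$, and $\norm{\cdot}$ for the norm of
$L^2(D)$.

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
The number $\kappa$ satisfies $g\kappa^2+2\kappa=4/h$. Let
$\eta\in H_0^1(D)$ be a nonzero linear combination of Dirichlet eigenfunctions
with eigenvalues less than $\kappa^2$, so that
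$\norm{\nabla\eta}<\kappa\norm\eta$. Let $\sigma(y,t)$ equal $-1$ for
$t\leq\mathsf a(y)$, equal $1$ for $t\geq\mathsf b(y)$, and be affine in $t$ in
between. It is Lipschitz on $\overline D\times\R$, since $\mathsf b-\mathsf a$
has a positive minimum on $\overline D$. Hence
\[
 w(y,t)=\eta(y)\,\sigma(y,t)\,e^{-\kappa\dist(t,[m,M])},
\]
extended by zero for $y\notin D$, lies in $H^1(\R^3)$. Put
$\varphi=S^{-1}(w|_{\partial\Omega})$ and $u=\mathcal S\varphi$.

Outside $\Omega$, the line over $y\in D$ consists of two segments of total
length at most $g$, where $w=\pm\eta(y)$, and two exponential tails. Therefore
\[
 \Eout(w)\leq\Bigl(g+\frac1\kappa\Bigr)\norm{\nabla\eta}^2+\kappa\norm\eta^2
 <(g\kappa^2+2\kappa)\norm\eta^2=\frac4h\norm\eta^2\leq\Ein(u).
\]
The last step is the Cauchy--Schwarz inequality: for almost every $y\in D$, the
function $u$ changes by $2\eta(y)$ along a chord of length at most $h$.
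Now~\eqref{eq:energy} gives $(K^*\varphi,\varphi)_*<0$. In particular the linear
map $\eta\mapsto\varphi$ is injective, and~\eqref{eq:index} applies to its
range, which has dimension $N_D^{\mathrm{Dir}}(\kappa^2)$.
\end{proof}

\section{Point charges and the balanced-Hessian condition}
\label{sec:positivity}

Denote the field of a unit charge at $x$ by
\[
 e_x(z)\coloneqq\frac{z-x}{4\pi\abs{z-x}^3}.
\]
The product $\abs{e_x}\abs{e_y}$ is integrable for $x\ne y$, and by scaling and
Euclidean invariance,
\begin{equation}\label{eq:scaling}
 \int_{\R^3}\abs{e_x}\abs{e_y}\dd z=\frac c{\abs{x-y}}
\end{equation}
with an absolute constant $c$. The following lemma is the point-charge form of
the stress-tensor identity of electrostatics, which is also a standard tool for
Coulomb systems; see~\cite[Sections~1.4 and~4.1]{Serfaty}. We include its proof.

\begin{lemma}\label{lem:charges}
Let $F\in C^2(\R^3)$ have bounded Hessian, and put $A=(\Delta F)I-2D^2F$. Then,
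for $x\ne y$,
\begin{equation}\label{eq:gram}
 \nabla F(x)\cdot e_y(x)+\nabla F(y)\cdot e_x(y)
 =\int_{\R^3}e_x\cdot Ae_y\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Away from $x$ and $y$, the fields $e_x$ and $e_y$ have zero divergence and zero
curl. By the product rule, the field
\[
 T=(e_x\cdot e_y)\nabla F-(\nabla F\cdot e_x)e_y-(\nabla F\cdot e_y)e_x
\]
therefore has divergence $e_x\cdot Ae_y$ there. Apply the divergence theorem on
a large ball from which the balls of radius $\varepsilon$ about $x$ and $y$ have
been removed. Since $\nabla F$ grows at most linearly, $T=O(\abs z^{-3})$, and
the flux through the large sphere tends to zero. On the small sphere about $x$,
the outward normal of the region is $\nu=-4\pi\varepsilon^2e_x$. The first two
terms of $T\cdot\nu$ cancel, leaving
\[
 T\cdot\nu=\frac{\nabla F\cdot e_y}{4\pi\varepsilon^2}.
\]
This flux tends to $\nabla F(x)\cdot e_y(x)$ as $\varepsilon\to0$. By symmetry,
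the sphere about $y$ contributes $\nabla F(y)\cdot e_x(y)$.
\end{proof}

We use the lemma to obtain coercivity in $L^2$. For other boundary integral
operators, such coercivity is derived from Rellich identities in~\cite{CWS}.

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
On $\partial\Omega$ we have $\nabla F=\rho n$, where $\rho=\abs{\nabla F}$ is
continuous and positive. Since $F$ vanishes there, Taylor's formula gives
$\nabla F(x)\cdot e_y(x)=O(\abs{x-y}^{-1})$ for $x,y\in\partial\Omega$. The
kernel $\abs{x-y}^{-1}$ defines a bounded operator on $L^2(\partial\Omega)$ by
the Schur test. Together with~\eqref{eq:scaling} and the boundedness of $A$,
this makes all integrals below absolutely convergent for
$\varphi\in L^2(\partial\Omega)$.

Put $G(z)=\int_{\partial\Omega}e_y(z)\varphi(y)\dd S_y$. Symmetrizing in $x$ and
$y$, and then using~\eqref{eq:gram} and Fubini's theorem, we find
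\begin{align*}
 \int_{\partial\Omega}(K^*\varphi)\varphi\,\rho\dd S
 &=2\int_{\partial\Omega}\int_{\partial\Omega}
 \nabla F(x)\cdot e_y(x)\,\varphi(x)\varphi(y)\dd S_y\dd S_x\\
 &=\int_{\R^3}G\cdot AG\dd z\geq0.
\end{align*}
For $s>0$, the operator $K^*+sI$ is thus coercive on
$L^2(\partial\Omega,\rho\dd S)$, and by the Lax--Milgram lemma it maps
$L^2(\partial\Omega)$ onto itself. Its range in $\mathfrak H$ is therefore
dense. A self-adjoint operator with dense range is injective, so $-s$ is not an
eigenvalue of $K^*$.
\end{proof}

\end{document}
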